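\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msF}{\mathsf{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title[K-stability of Fano threefold hypersurfaces]{A short proof of the K-stability of Fano threefold hypersurfaces of index 1}
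\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, completed by Campo and Okada, that quasismooth Fano $3$-fold hypersurfaces of index $1$ are K-stable.
We bound the barycenter of an Okounkov body by means of an inscribed simplex, which is read off from the defining equation.
The proof does not use birational rigidity, alpha invariants, Zariski decompositions or the list of the $95$ families.
\end{abstract}

\maketitle

\tableofcontents

The ground field is $\mbC$.

\section{Introduction}

\subsection{K-stability of the 95 families}

In this paper, a \textit{Fano $3$-fold hypersurface of index $1$} is a well formed and quasismooth hypersurface
\[
X = X_d \subset \mbP (a_0, \dots, a_4), \qquad d = a_0 + \dots + a_4 - 1,
\]
with terminal singularities.
These varieties form $95$ families (see \cite{IF}), and all of them are birationally rigid \cite{CPR, CP}.

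Their K-stability, and with it the existence of K\"ahler--Einstein (KE) metrics, was established in several stages.
Cheltsov treated general members \cite{Che08, Che09}, and smooth quartics are covered by \cite{Che01, Fuj19b}.
Kim, Okada and Won \cite{KOW} proved that the alpha invariant of every member is at least $1/2$.
By a criterion of Stibitz and Zhuang \cite{SZ}, this settles the birationally superrigid members.
Sano and Tasin \cite{ST} bounded the delta invariant when some weight $a_i > 1$ divides $d$, which covers $82$ families.
Campo and Okada dealt with the eleven families left open by these works, and so obtained the following result.

\begin{Thm}[{Main Theorem, \cite{CO}}] \label{thm:main}
Every quasismooth Fano $3$-fold hypersurface of index $1$ is K-stable, and it carries a KE metric.
\end{Thm}

For these eleven families, the proof in \cite{CO} takes as input the classification of maximal centers in \cite{CP} and the alpha invariant estimates of \cite{KOW}.
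It then estimates the delta invariant at each maximal center, family by family, mostly by constructing flags and computing Zariski decompositions.
Campo, Fujita, Sano and Tasin \cite{CFST} have since given another argument, valid in all dimensions $\ge 3$, when at most two weights exceed $1$.
As far as we know, every proof of the full statement still passes through \cite{CP}, \cite{KOW} and \cite{CO}; compare the recent account in \cite[\S 1]{Mor}.

Our aim is to prove Theorem~\ref{thm:main} directly.
None of the results mentioned above is used.

\subsection{Okounkov bodies and inscribed simplices}

Let $P \in X$ be a point.
On a smooth affine cover of a neighborhood of $P$, the leading exponents of functions define an Okounkov body $\Delta \subset \mbR^3$.
No divisor whose center contains $P$ destabilizes $X$ if the coordinates of the barycenter of $\Delta$ are less than $1$.

We do not need to determine $\Delta$.
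Its volume is known, and it contains the origin and one point for each of the four affine coordinates.
If a simplex spanned by such points fills enough of $\Delta$, then the Brunn--Minkowski inequality gives the required bound on the barycenter.
A large enough simplex is found by looking at a coordinate of the largest weight.
The only exception is the singular point of $X_5 \subset \mbP (1,1,1,1,2)$, which needs a few more lines.
In particular, we never have to study the singularities or the components of a curve on $X$.

Several ingredients come from earlier work.
Bases compatible with two filtrations are the starting point of Abban and Zhuang \cite{AZ22}, and the link between local delta invariants and barycenters of Okounkov bodies is due to Fujita \cite{Fuj23}.
Proposition~\ref{prop:criterion} is a variant of their estimates.
We prove it by degenerating to leading terms, as Blum and Jonsson do for toric varieties \cite[\S 7]{BJ}.
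The passage to a cyclic cover follows \cite{ST}.
On surfaces, convexity is used to bound these invariants from partial information in \cite[Lemma 3.2]{AZ23}, \cite[Proposition 6.1]{CFST} and \cite[Lemma 2.11]{Mor}.
What we add is the simplex of Proposition~\ref{prop:monomial}, and the observation that the largest weight controls all the families at once.

Section~\ref{sec:prelim} contains the general results that we quote, and two lemmas on the equation of $X$.
In Section~\ref{sec:okounkov} we obtain a criterion at a point in terms of one monomial of the local equation.
In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

\section{Preliminaries} \label{sec:prelim}

From now on, $X = (\msF = 0) \subset \mbP (a_0, \dots, a_4)$ is a Fano $3$-fold hypersurface of index $1$ and degree $d$, and $R = \mbC [x_0, \dots, x_4]/(\msF)$.
Recall that $H^0 (X, - m K_X) = R_m$ and that $-K_X$ generates $\Cl (X)$ (see \cite{IF} and \cite[Remark 4.2]{Oka}).
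Degrees of polynomials are always weighted degrees.
For a monomial $M$ and a polynomial $f$, the notation $M \in f$ means that $M$ occurs in $f$.

\subsection{The valuative criterion}

Let $E$ be a prime divisor over $X$, with log discrepancy $A_X (E)$.
Its expected vanishing order is given by
\begin{equation} \label{eq:S}
\begin{split}
S_X (E) &= \frac{1}{(-K_X)^3} \int_0^{\infty} \vol (-K_X - s E) \, d s \\
&= \lim_{m \to \infty} \ \max_{\{G_j\}} \frac{\sum_j \ord_E (G_j)}{m \dim R_m},
\end{split}
\end{equation}
where $m$ runs over the multiples of the Cartier index of $K_X$ and $\{G_j\}$ runs over the bases of $R_m$ (see \cite[\S 3]{BJ}).

\begin{Thm}[{\cite{Fuj19a, Li}, \cite[Theorem 1.6]{LXZ}}] \label{thm:valuative}
Let $Y$ be a klt Fano variety.
If $A_Y (E) > S_Y (E)$ for every prime divisor $E$ over $Y$, then $Y$ is K-stable and carries a KE metric.
\end{Thm}

\subsection{Leading exponents}

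Let $u_1, u_2, u_3$ be local coordinates at a point $p$ of a smooth irreducible $3$-fold $U$.
Let $\omega \in \mbR_{>0}^3$ be a vector whose entries are linearly independent over $\mbQ$.
For a nonzero regular function $G$, let
\[
\nu (G) = (\nu_1 (G), \nu_2 (G), \nu_3 (G)) \in \mbZ_{\ge 0}^3
\]
be the exponent of the monomial of least $\omega$-weight in the Taylor series of $G$ at $p$.
Then $\nu (G H) = \nu (G) + \nu (H)$, and $\nu$ takes exactly $N$ values on a vector space of functions of dimension $N$.
For a given $G$, we can make $\nu (G)$ the lexicographically smallest exponent occurring in $G$ by choosing $\omega_1 \gg \omega_2 \gg \omega_3$.

\begin{Lem} \label{lem:lct}
Let $v$ be a divisorial valuation whose center on $U$ contains $p$.
Then $v (G) \le A_U (v) \max_j \nu_j (G)$.
\end{Lem}

\begin{proof}
After perturbing and rescaling $\omega$, we may assume that $\omega$ is integral and that $u^{\nu (G)}$ is still the only monomial of $G$ of least weight.
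The functions
\[
G_{\tau} = \tau^{- \omega \cdot \nu (G)} G (\tau^{\omega_1} u_1, \tau^{\omega_2} u_2, \tau^{\omega_3} u_3)
\]
form a holomorphic family, and $G_0$ is a nonzero multiple of $u^{\nu (G)}$.
The log canonical threshold at a point is lower semicontinuous in holomorphic families \cite[Theorem 3.1]{DK}.
Hence, for small $\tau \ne 0$,
\[
\lct_p (G) = \lct_p (G_{\tau}) \ge \lct_p (G_0) = 1/\max_j \nu_j (G). \qedhere
\]
\end{proof}

\begin{Thm}[{\cite[Corollary 1.16 and Theorem 1.18]{KK}}] \label{thm:KK}
Let $\Gamma \subset \mbZ_{> 0} \times \mbZ_{\ge 0}^3$ be a semigroup which generates the group $\mbZ^4$, and put $\Gamma_m = \{ \gamma \mid (m, \gamma) \in \Gamma \}$.
If $\# \Gamma_m = O (m^3)$, then the closure $\Delta$ of $\bigcup_m \frac{1}{m} \Gamma_m$ is a compact convex set, and $\# \Gamma_m/m^3 \to \vol (\Delta)$.
\end{Thm}

\subsection{The defining equation}

\begin{Lem} \label{lem:irred}
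For each $i$, the polynomial $\msF|_{x_i = 0}$ is nonzero and irreducible.
\end{Lem}

\begin{proof}
Otherwise its critical locus in $\mbA^4 = (x_i = 0)$ contains a cone of dimension at least $2$, namely the common zero locus of two factors, or all of $\mbA^4$.
The polynomial $\partial \msF/\partial x_i$ is homogeneous of positive degree, so it vanishes at a point of this cone other than the origin.
This contradicts quasismoothness.
\end{proof}

Let $w$ be a coordinate of the largest weight $r$, and let $P_w$ be the point at which all the other coordinates vanish.
The next lemma is our only use of terminality.
The equation in (B) is the one familiar from the quadratic involutions of \cite{CPR}.

\begin{Lem} \label{lem:weights}
After a change of coordinates, one of the following holds.
\begin{enumerate}
\item[(A)] $P_w \notin X$ and $d \le 4 r$.
\item[(B)] The coordinates $x, y, z, t, w$ have weights $1, a, b, e, r$, where $a \le b$ are coprime, $r = a + b$ and $e < r$.
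Moreover $d = 2 r + e < 3 r$ and
\[
\msF = w^2 t + w \, g (x, y, z) + h (x, y, z, t).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
If $P_w \notin X$, then $r$ divides $d$.
Since $d < 5 r$, we get (A).

Suppose that $P_w \in X$.
By quasismoothness, $w^n t \in \msF$ for some $n$ and some other coordinate $t$, say of weight $e$.
If $e = r$, then a linear change of $t$ and $w$ makes $P_w \notin X$.
So assume that $e < r$, and let $a, b, c$ be the remaining weights.

The point $P_w \in X$ is a quotient singularity of type $\frac{1}{r} (a, b, c)$.
The action is free in codimension $1$ by well formedness, and the singularity is isolated because it is terminal.
Hence $a, b, c$ are prime to $r$, and so they are smaller than $r$.
The terminal lemma \cite{MS} says that, for such a terminal singularity, two of the three weights add up to a multiple of $r$.
We may thus assume that $a + b = r$ and $a \le b$; then $a$ and $b$ are coprime.
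From
\[
n r + e = d = 2 r + e + (c - 1)
\]
we obtain $c = 1$ and $n = 2$.
Finally, we take the coefficient of $w^2$ in $\msF$ as the new coordinate $t$, and we complete the square to remove $t$ from the coefficient of $w$.
\end{proof}

\section{Okounkov bodies for weighted hypersurfaces} \label{sec:okounkov}

\subsection{The Okounkov body at a point} \label{sec:chart}

Let $P \in X$ be a closed point, and choose a coordinate $x_i$ which does not vanish at $P$.
Put
\[
f = \msF|_{x_i = 1}, \qquad U = (f = 0) \subset \mbA^4.
\]
The hypersurface $U$ is smooth because $X$ is quasismooth.
It is irreducible by Lemma~\ref{lem:irred}, since $\msF|_{x_i = 0}$ is the top degree part of $f$.
The quotient $U/\bmu_{a_i}$ is the open set $(x_i \ne 0)$ of $X$, and the quotient map is \'etale in codimension $1$ by well formedness.
Fix a point $p \in U$ over $P$.

Let $u_1, \dots, u_4$ be the functions $x_l - x_l (p)$, $l \ne i$, in some order, and let $c_1, \dots, c_4$ be the corresponding weights.
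We also allow $u_4$ to be replaced by a linear form which involves $u_4$ and only variables of weight at most $c_4$.
The degree of a polynomial on $\mbA^4$ is the same in all these coordinate systems.
\textit{We always arrange that $u_4 \in f$}, so that $u_1, u_2, u_3$ are local coordinates of $U$ at $p$.

Let $V_m \subset \mbC [U]$ be the image of the space of polynomials of degree at most $m$.
The generating series of $\dim V_m$ and $\dim R_m$ are
\[
\frac{1 - s^d}{(1 - s) \prod_j (1 - s^{c_j})}
\quad \text{and} \quad
\frac{1 - s^d}{(1 - s^{a_i}) \prod_j (1 - s^{c_j})}.
\]
By well formedness, $s = 1$ is their only pole of order $4$.
Hence
\begin{equation} \label{eq:dim}
\dim V_m \sim a_i \dim R_m \sim \frac{d}{c_1 c_2 c_3 c_4} \cdot \frac{m^3}{6} \qquad (m \to \infty).
\end{equation}

Choose $\omega$, and put $\Gamma_m = \nu (V_m \setminus \{0\})$.
These sets form a semigroup which contains $(1, 0)$ and the $(c_j, \be_j)$, where $\be_1, \be_2, \be_3$ is the standard basis of $\mbZ^3$.
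Theorem~\ref{thm:KK} gives a convex body $\Delta \subset \mbR_{\ge 0}^3$ such that
\begin{equation} \label{eq:vol}
6 \vol (\Delta) = \frac{d}{c_1 c_2 c_3 c_4}, \qquad
\frac{\nu (G)}{m} \in \Delta \ \text{ for } \ 0 \ne G \in V_m.
\end{equation}
Let $\beta = (\beta_1, \beta_2, \beta_3)$ be its barycenter.
The set $\Gamma_m$ consists of all but $o (m^3)$ of the lattice points of $m \Delta$, so
\begin{equation} \label{eq:bary}
\beta = \lim_{m \to \infty} \frac{1}{m \dim V_m} \sum_{\gamma \in \Gamma_m} \gamma.
\end{equation}

\begin{Def}
The point $P$ is \textit{good} if the above choices can be made so that $\beta_j \le 1$ for all $j$, with equality for at most one $j$.
\end{Def}

\begin{Prop} \label{prop:criterion}
If $P$ is good, then $A_X (E) > S_X (E)$ for every prime divisor $E$ over $X$ whose center contains $P$.
\end{Prop}

\begin{proof}
If $E$ is a divisor on $X$, then $E \sim - l K_X$ for some $l \ge 1$, and $S_X (E) = 1/(4 l) < 1 = A_X (E)$.
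So assume that the center of $E$ has dimension at most $1$.
Extend $\ord_E$ to a valuation $v$ of $\mbC (U)$.
After translating $v$ by $\bmu_{a_i}$, we may assume that its center $Z \subset U$ contains $p$.
We have $\dim Z \le 1$.
Moreover $A_U (v) = A_X (E)$, because the cover is \'etale in codimension $1$ (see \cite[proof of Proposition 5.20]{KM}).

We first construct a basis of $V_m$ on which $v$ is large.
Fix monomials $M_1, \dots, M_{a_i}$ in $x_0, \dots, x_4$ whose degrees represent all the classes modulo $a_i$, and let $m_0$ be the largest of these degrees.
Let $m - m_0$ be large and divisible, and let $\{G_j\}$ be a basis of $R_{m - m_0}$ attaining the maximum in \eqref{eq:S}.
The functions $(M_l G_j)|_U \in V_m$ are linearly independent.
Indeed, restriction to $U$ is injective on each graded piece of the domain $R$, and different $l$ give different characters of $\bmu_{a_i}$.
Complete these functions to a basis $H_1, \dots, H_N$ of $V_m$.
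Since $v \ge 0$ on $\mbC [U]$ and $v (G_j|_U) = \ord_E (G_j)$, it follows from \eqref{eq:S} and \eqref{eq:dim} that
\begin{equation} \label{eq:basis}
v (H_1 \cdots H_N) \ge a_i \sum_j \ord_E (G_j) = (S_X (E) + o (1)) \, m N.
\end{equation}

Next we adapt the basis to $\nu$.
Order it so that $v (H_1) \ge \dots \ge v (H_N)$.
By subtracting from each $H_j$ in turn a linear combination of its predecessors, we make the $\nu (H_j)$ pairwise distinct.
This decreases no $v (H_j)$, so \eqref{eq:basis} still holds.
Now the $\nu (H_j)$ are exactly the elements of $\Gamma_m$, and \eqref{eq:bary} gives
\[
\nu (H_1 \cdots H_N) = (\beta + o (1)) \, m N.
\]

By symmetry we may assume that $\beta_1, \beta_2 < 1$.
As $\dim Z \le 1$, some nonzero polynomial $\Phi (u_1, u_2)$ vanishes on $Z$.
Then $v (\Phi) > 0$ and $\nu_3 (\Phi) = 0$.
Choose $\varepsilon > 0$ such that $\beta_j + \varepsilon \nu_j (\Phi) \le 1$ for all $j$.
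Apply Lemma~\ref{lem:lct} to $\Phi^{\lfloor \varepsilon m N \rfloor} H_1 \cdots H_N$, divide by $m N$ and let $m \to \infty$.
We obtain
\[
S_X (E) + \varepsilon v (\Phi) \le A_X (E). \qedhere
\]
\end{proof}

\subsection{Convex bodies containing a simplex}

\begin{Lem} \label{lem:convex}
Let $\Delta \subset \mbR^3$ be a convex body containing a $3$-dimensional simplex $\Sigma = \conv (0, q_1, q_2, q_3)$, and put $k = \vol (\Delta)/\vol (\Sigma)$.
Write the barycenter of $\Delta$ as $\frac{1}{4} (\lambda_1 q_1 + \lambda_2 q_2 + \lambda_3 q_3)$.
Then the following hold.
\begin{enumerate}
\item $\lambda_j \le k$ for each $j$.
\item $\lambda_1 + \lambda_2 + \lambda_3 \le k + 2$.
\item If $\Delta$ lies on one side of the plane $\mbR q_2 + \mbR q_3$, then $\lambda_2 + \lambda_3 \le k + 1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\xi_1, \xi_2, \xi_3$ be the coordinates with respect to the basis $q_1, q_2, q_3$, and normalize the volume so that $\vol (\Sigma) = 1$.
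Then $\int_{\Delta} \xi_j = k \lambda_j/4$.
Let $\ell$ be one of the functions $\xi_1$, $\xi_2$, $\xi_3$, $\xi_1 + \xi_2 + \xi_3 - 1$.
For $s \ge 0$ put $\phi (s) = \vol (\Delta \cap \{\ell \ge s\})$, and let $\kappa = \phi (0)$.
We claim that
\begin{equation} \label{eq:BM}
\int_{\Delta \cap \{\ell \ge 0\}} \ell = \int_0^{\infty} \phi (s) \, d s \le \frac{\kappa^2}{4}.
\end{equation}
We may assume that $\kappa > 0$.
The slice $\Delta \cap \{\ell = 0\}$ contains a facet of $\Sigma$, so the right derivative of $\phi$ at $0$ is at most $-3$.
By the Brunn--Minkowski inequality, $\phi^{1/3}$ is concave where it is positive, and hence it lies below its tangent line at $0$ there.
Thus $\phi (s) \le \kappa \max \{1 - s/\kappa, 0\}^3$, and \eqref{eq:BM} follows by integration.

For $\ell = \xi_j$ we have $\kappa \le k$, so $k \lambda_j \le k^2$.
This is (1).

For $\ell = \xi_1 + \xi_2 + \xi_3 - 1$ we have $\ell \le 0$ on $\Sigma$, $\int_{\Sigma} \ell = - 1/4$ and $\kappa \le k - 1$.
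Hence $k (\lambda_1 + \lambda_2 + \lambda_3 - 4) \le (k - 1)^2 - 1$, which is (2).

In (3), the function $\ell = \xi_1$ is nonnegative on $\Delta$.
For $0 \le s \le 1$, the set $\Delta \cap \{\ell \ge s\}$ therefore contains $s q_1 + (1 - s) \Delta$, and so $\phi (s) \ge k (1 - s)^3$.
Integrating gives $\lambda_1 \ge 1$, and we conclude by (2).
\end{proof}

\subsection{A criterion in terms of one monomial}

We keep the notation of \S \ref{sec:chart}.
By the \textit{first monomial} of $f$ we mean the monomial of $f (u_1, u_2, u_3, 0)$ with the lexicographically smallest exponent.
Thus it is the lowest power of $u_3$ occurring in $f$, if there is one.
Failing that, it is the lowest monomial $u_2 u_3^n$ occurring in $f$, if there is one.

\begin{Prop} \label{prop:monomial}
The point $P$ is good in each of the following cases.
\begin{enumerate}
\item $d \le 4 c_4$.
\item $d \le 4 c_3 c_4$, and the first monomial of $f$ is $u_3^n$ or $u_2 u_3^n$ with $d < 3 n c_3$.
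\end{enumerate}
\end{Prop}

\begin{proof}
We apply Lemma~\ref{lem:convex}, and compute $k$ from \eqref{eq:vol}.

(1) Take $q_j = \nu (u_j)/c_j = \be_j/c_j$ for $j = 1, 2, 3$.
Then $k = d/c_4 \le 4$ and $\lambda_j = 4 c_j \beta_j$.
Hence $0 \le \beta_j \le 1$ and $\beta_1 + \beta_2 + \beta_3 \le 3/2$, so $P$ is good.

(2) Since $u_4 \in f$, the function $u_4$ on $U$ is the product of $f (u_1, u_2, u_3, 0)$ and a unit at $p$.
So we can choose $\omega$ such that $\nu (u_4) = (0, \sigma, n)$ with $\sigma \in \{0, 1\}$.
Take
\[
q_1 = \frac{\be_1}{c_1}, \qquad q_2 = \frac{\be_2}{c_2}, \qquad q_3 = \frac{(0, \sigma, n)}{c_4}.
\]
Then $k = d/(n c_3) < 3$.
As $\Delta \subset \mbR_{\ge 0}^3$, we have $\lambda_3 \ge 0$, and Lemma~\ref{lem:convex}(3) applies.
Therefore
\begin{align*}
4 \beta_1 &= \frac{\lambda_1}{c_1} \le k < 4, \\
4 \beta_2 &= \frac{\lambda_2}{c_2} + \frac{\sigma \lambda_3}{c_4} \le \max \{\lambda_3, \lambda_2 + \lambda_3\} \le k + 1 < 4, \\
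4 \beta_3 &= \frac{n \lambda_3}{c_4} \le \frac{d}{c_3 c_4} \le 4. \qedhere
\end{align*}
\end{proof}

\section{Proof of the Main Theorem} \label{sec:proof}

By Theorem~\ref{thm:valuative} and Proposition~\ref{prop:criterion}, Theorem~\ref{thm:main} is a consequence of the next statement.

\begin{Thm} \label{thm:good}
Every closed point $P \in X$ is good.
\end{Thm}

Choose coordinates as in Lemma~\ref{lem:weights}.
In both (A) and (B) we have $d \le 4 r$.
If $P \ne P_w$, then we take $x_i \ne w$ in \S \ref{sec:chart}, and we let $L \subset \mbA^4$ be the line through $p$ parallel to the $w$-axis.
If $P = P_w$, then we are in (B), $x_i = w$ and $p$ is the origin; in this case we put $h_0 = h (x, y, z, 0)$.
There are four cases.
\begin{itemize}
\item[(i)] $P \ne P_w$ and $L \not\subset U$.
\item[(ii)] $P \ne P_w$ and $L \subset U$.
\item[(iii)] $P = P_w$ and $(a, b, e) \ne (1, 1, 1)$.
\item[(iv)] $P = P_w$ and $(a, b, e) = (1, 1, 1)$.
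\end{itemize}

\subsection{Case (i): the line is not contained in the hypersurface}

Let $n \ge 1$ be the order of vanishing of $f|_L$ at $p$.
If $n = 1$, take $u_4 = w - w (p)$.
Then $d \le 4 r = 4 c_4$, and Proposition~\ref{prop:monomial}(1) applies.

If $n \ge 2$, take $u_3 = w - w (p)$, and let $u_4$ be any coordinate occurring in the linear part of $f$.
The first monomial of $f$ is $u_3^n$, and $d \le 4 c_3 < 3 n c_3$.
So Proposition~\ref{prop:monomial}(2) applies.

\subsection{Case (ii): the line is contained in the hypersurface}

Here no power of $w$ occurs in $\msF$, so we are in (B).
Since $w^2 t + w g + h$ vanishes identically on $L$, we have $t (p) = 0$, and thus $x_i \ne t$.
The restriction of $\partial f/\partial t$ to $L$ is $w^2$ plus a constant.
Hence the gradient of $f$ is not constant along $L$.

Take $u_3 = w - w (p)$; it does not occur in the linear part of $f$.
Let $u_4$ be a coordinate of the largest weight among those which do occur, and replace $u_4$ by the linear part of $f$.
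Then $L = (u_1 = u_2 = u_4 = 0)$ and
\[
f \equiv u_1 \phi_1 (u_3) + u_2 \phi_2 (u_3) + u_4 \phi_4 (u_3) \mod (u_1, u_2, u_4)^2,
\]
where the $\phi_j$ are polynomials with $\phi_1 (0) = \phi_2 (0) = 0$.
If $\phi_1$ and $\phi_2$ were both zero, then $\phi_4$ would be nonconstant, and any of its roots would give a singular point of $U$.
So we may assume that $\phi_2 \ne 0$.
The first monomial of $f$ is then $u_2 u_3^n$ with $n \ge 1$.
Since $d < 3 r = 3 c_3$, Proposition~\ref{prop:monomial}(2) applies.

\subsection{Case (iii): the coordinate point of the largest weight}

Take $\{u_1, u_2\} = \{x, y\}$, $u_3 = z$ and $u_4 = t$.
Then $c_2 \le a$, $c_3 = b$, $c_4 = e$ and $f|_{t = 0} = g + h_0$, where $g$ and $h_0$ are homogeneous of degrees $r + e$ and $2 r + e$.

Write $\msF = t \msF' + w g + h_0$.
If $g$ and $h_0$ both lay in $(x, y)^2$, then the affine cone of $X$ would be singular along the positive dimensional set $(x = y = t = \msF' = 0)$.
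So, for a suitable ordering of $x$ and $y$, the first monomial of $f$ is $u_3^n$ or $u_2 u_3^n$.
Its degree is at least $r + e = a + b + e$, and hence $n b \ge b + e$.
It follows that $n \ge 2$ and
\[
d = 2 a + 2 b + e \le 3 b + n b < 3 n b.
\]
It remains to check that $d \le 4 b e$.
If $e \ge 2$, then $d \le 4 b + e \le 3 b e$.
If $e = 1$, then $a < b$, because $a$ and $b$ are coprime and not both $1$; thus $d \le 4 b - 1$.
So Proposition~\ref{prop:monomial}(2) applies.

\subsection{Case (iv): the singular point of the quintic}

Now $X = X_5 \subset \mbP (1, 1, 1, 1, 2)$.
We take $(u_1, u_2, u_3, u_4) = (x, y, z, t)$, after a linear change of $x, y, z$ to be specified.
We have $6 \vol (\Delta) = 5$.
The forms $g$ and $h_0$ have degrees $3$ and $5$, and $w g + h_0$ is irreducible by Lemma~\ref{lem:irred}.
As in \cite{CO} and \cite{CFST}, we distinguish whether or not $g$ vanishes.

Suppose that $g = 0$.
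Then $(h_0 = 0) \subset \mbP^2$ is an irreducible quintic, so it has a smooth point which is not a flex.
We may assume that this point is $(0\!:\!0\!:\!1)$ and that its tangent line is $(x = 0)$.
The first monomial of $f$ is then $y^2 z^3$, so $\nu (t) = (0, 2, 3)$ for a suitable $\omega$.
Thus $\Delta$ contains the simplices
\[
\conv (0, \be_1, \be_2, \be_3) \quad \text{and} \quad \conv (\be_1, \be_2, \be_3, (0, 2, 3)).
\]
They have disjoint interiors and volumes $1/6$ and $4/6$, so they fill $\Delta$.
Hence
\[
4 \beta = \frac{1}{5} (1, 1, 1) + \frac{4}{5} (1, 3, 4) = \left( 1, \frac{13}{5}, \frac{17}{5} \right),
\]
and $P$ is good.

Suppose that $g \ne 0$.
Then $g$ and $h_0$ are coprime, and we may assume that they have no common zero on the line $(x = 0) \subset \mbP^2$.
The resultant of their restrictions to this line is nonzero, so there are forms $B, C \in \mbC [y, z]$ of degrees $4$ and $2$ with $B g + C h_0 \equiv y^7$ modulo $x$.
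Let $\mfm$ be the maximal ideal of the local ring of $U$ at $p$.
The equation $t + g + h = 0$ gives
\[
t \equiv - g \mod \mfm^5, \qquad t + g \equiv - h_0 \mod \mfm^7.
\]
Hence the function $- B t - C (t + g) \in V_5$ is congruent to $y^7$ modulo $(x) + \mfm^9$.
In the same way, some element of $V_5$ is congruent to $z^7$.
For $\omega$ close to $(8, 1, 1)$, these two functions have leading exponents $7 \be_2$ and $7 \be_3$.
We apply Lemma~\ref{lem:convex}(1) with
\[
q_1 = \be_1, \qquad q_2 = \frac{7}{5} \be_2, \qquad q_3 = \frac{7}{5} \be_3, \qquad k = \frac{125}{49}.
\]
It gives $4 \beta_j \le \frac{7}{5} k = \frac{25}{7} < 4$ for all $j$, and $P$ is good.

This completes the proof of Theorem~\ref{thm:good}, and hence of Theorem~\ref{thm:main}. \qed

\end{document}
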